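\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\l}{\lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Collision of orbits]{Collision of orbits for arbitrary families of polynomials in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgarli and Ghioca determined when, in characteristic $p$, the orbits of two points under $z^d+\l$ meet at a given target for infinitely many $\l$. We study this question for all monic polynomial families over the affine line, with moving starting points and target. In every degree we prove that, unless the orbits merge or reach the target identically, all but finitely many collisions take place at preperiodic points. When the degree is not a power of $p$, we prove a corrected form of the general conjecture of Asgarli and Ghioca, and we show that a correction is needed. For the families $g(z)+\l$, where $g$ has any degree and arbitrary coefficients, we give necessary and sufficient conditions for infinitely many collisions, provided the problem does not descend to $\Fb$. We also prove some cases of their conjecture over $\Fb$.
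\end{abstract}
\maketitle

\section{Introduction}

\subsection{Notation}
We fix an algebraically closed field $L$ of characteristic $p>0$ and write $\N=\{1,2,\dots\}$. A \emph{family} is a polynomial $f\in L[t][z]$ which is monic of degree $d\ge2$ in $z$; a \emph{marked point} is an element of $L[t]$. We write $f^n$ for the $n$-th iterate, $f_\l$ for the specialization at $t=\l\in L$, and $\lc$ for the leading coefficient. A marked point $a$ is \emph{active} if $\deg_t f^n(a)$ is unbounded. The \emph{orbit} of a tuple of marked points is taken under the coordinatewise action of $f$. Curves are defined over $L(t)$ and may be reducible.

For marked points $\alpha_1,\alpha_2,\beta$, the set of collision parameters is
\[
C=\{\l\in L:\ f_\l^m(\alpha_1(\l))=f_\l^n(\alpha_2(\l))=\beta(\l)\text{ for some }m,n\in\N\}.
\]
We say that the data \emph{descend to $\Fb$} if, for some $T\in L[t]$, the ring $\Fb[T]$ contains $\alpha_1-\beta$, $\alpha_2-\beta$ and the coefficients of $f(z+\beta)-\beta$.

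\subsection{Unlikely intersections and colliding orbits}
A collision imposes two conditions on one parameter, so an infinite set $C$ should come from a global relation. The model is the work of Baker and DeMarco \cite{BD1,BD2} on simultaneously preperiodic points. In characteristic $p$ that problem was taken up by Ghioca \cite{G}, and then by Ghioca and Hsia and by Lee and Nam (see \cite{LN1,LN2}).

Asgarli and Ghioca \cite[Theorem~1.1]{AG} decided when $C$ is infinite for $f=z^d+t$ and points $\alpha_1,\alpha_2,\beta\in L$ not all in $\Fb$. Lee and Nam extended this to certain binomials \cite{LN1}, and then to $g(z)+t$ for all non-additive $g\in\Fb[z]$ \cite[Theorem~4.1]{LN2}. In these results the points do not move, the parameter occurs only in the constant term, and the other coefficients lie in $\Fb$. General families are the subject of \cite[Conjecture~2.6]{AG}. Its counterpart over $\overline{\mathbb Q}$ was treated by Ghioca and Shadgar \cite{GS}, using \cite{BD2}.

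\subsection{Our main results}
Our first theorem has none of these three restrictions.

\begin{theorem}\label{thm:general}
Let $f$ be a family of degree $d$ and let $\alpha_1,\alpha_2,\beta$ be marked points. Assume that $C$ is infinite and that neither of the following identities holds in $L[t]$:
\begin{itemize}
\item[(i)] $f^m(\alpha_1)=f^n(\alpha_2)$ for some $m,n\in\N$;
\item[(ii)] $f^m(\alpha_i)=\beta$ for some $m\in\N$ and $i\in\{1,2\}$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] For all but finitely many $\l\in C$, the points $\alpha_1(\l),\alpha_2(\l),\beta(\l)$ are preperiodic under $f_\l$. Moreover, those of the three marked points which are not preperiodic under $f$ become preperiodic at exactly the same parameters.
\item[(b)] If $d$ is not a power of $p$, then either the data descend to $\Fb$, or the orbit of $(\alpha_1,\alpha_2,\beta)$ lies on a curve in $\A^3$.
\end{itemize}
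\end{theorem}

Part (a) needs no exception for additive polynomials or for finite fields. Part (b) is a corrected form of \cite[Conjecture~2.6]{AG} for these degrees. The conjecture predicts a relation given by a polynomial commuting with an iterate of $f$, and Example~\ref{ex} shows that more general curves must be allowed. In every degree, part (a) gives the following criterion.

\begin{corollary}\label{cor}
Suppose that $\alpha_1,\alpha_2,\beta$ are active and that, at some parameter, one of them is preperiodic and another is not. Then $C$ is infinite if and only if \textup{(i)} or \textup{(ii)} holds.
\end{corollary}

For $f=g(z)+t$ we obtain an explicit answer. After a linear change of $z$ and of $t$, we may take $g\in L[z]$ monic with $g(0)=0$. Let $V_g$ be the set of $\delta\in L$ which are periodic under $g$ and satisfy $g(z+g^i(\delta))=g(z)+g^{i+1}(\delta)$ for all $i\ge0$. It is an additive group, and $g$ acts on it as an automorphism with finite orbits.

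\begin{theorem}\label{thm:g}
Let $g\in L[z]$ be monic of degree $d\ge2$ with $g(0)=0$, let $f=g(z)+t$, and let $\alpha_1,\alpha_2,\beta\in L$. If $g$ is not additive, assume that $\alpha_1-\beta$, $\alpha_2-\beta$ and the coefficients of $g(z+\beta)-g(\beta)$ do not all lie in $\Fb$. Then $C$ is infinite if and only if at least one of the following holds:
\begin{itemize}
\item[(A)] $f^n(\alpha_1)=f^n(\alpha_2)$ in $L[t]$ for some $n\in\N$;
\item[(B)] there are $\gamma\in V_g$ and $n,k,s_1,s_2\in\N$ such that, in $L[t]$,
\[
f^n(\alpha_i)=f^n\Big(\beta+\sum_{l=0}^{s_i-1}g^{kl}(\gamma)\Big)\qquad(i=1,2).
\]
\end{itemize}
\end{theorem}

For non-additive $g\in\Fb[z]$, the hypothesis says that the three points are not all in $\Fb$. So Theorem~\ref{thm:g} covers every case of \cite[Theorem~1.1]{AG} and of \cite[Theorem~4.1]{LN2}. For instance, if $g=z^d$, then (A) means $\alpha_1^d=\alpha_2^d$, and $V_g$ is $\Fb$ or $0$ according as $d$ is or is not a power of $p$. The form of (B) is modelled on those two theorems.

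For $f=z^d+t$, with $d$ not a power of $p$ and all points in $\Fb$, \cite[Conjecture~9.1]{AG} predicts that $C$ is infinite. We prove some cases of this.

\begin{theorem}\label{thm:finite}
Let $f=z^d+t$, and let $\alpha_1,\alpha_2,\beta\in\Fb$ satisfy $\alpha_1^d=\beta^d$ and $\alpha_2^d,\beta\in\Fq$. Suppose that there is a prime $e\nmid d$ which divides the order of $q$ modulo every prime factor of $d$ other than $p$. Then $C$ is infinite.
\end{theorem}

Such an $e$ exists whenever $d$ is a power of a prime not dividing $q(q-1)$. This includes the numerical Examples~9.3 and~9.4 of \cite{AG}.

\subsection{Plan for our paper}
Section~\ref{sec:strategy} describes the method and gives the counterexample. Section~\ref{sec:heights} sets up heights. We prove the two parts of Theorem~\ref{thm:general} in Sections~\ref{sec:a} and~\ref{sec:b}, Corollary~\ref{cor} and Theorem~\ref{thm:g} in Section~\ref{sec:g}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.

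\section{Strategy for our proofs and the general conjecture}\label{sec:strategy}

\subsection{The method}
As in \cite{AG,GS}, collision parameters have small height, and equidistribution shows that $\alpha_1$ and $\alpha_2$ have the same Green functions. We then show that a single collision at a non-preperiodic point puts the pair of orbits on a curve. The tool is an interpolation determinant in the style of Bombieri and Pila \cite{BP}, estimated in a basis of products of iterates as in \cite{Ben2}.

For the preperiodic collisions we study a rational function $\rho_n$ which compares the $n$-th iterates of two marked points near $t=\infty$. If $\rho_n$ vanishes there to order $\gg d^n$, then Runge's method gives an algebraic relation. Otherwise the polynomial part of $1/\rho_n$ leads to a descent to $\Fb$. Polynomial parts of expansions at infinity were used in a related way in \cite{BD2}.

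We do not settle the analogue of Theorem~\ref{thm:general}(b) for general families of $p$-power degree, nor \cite[Conjecture~9.1]{AG} in general.

\subsection{A counterexample}
For a family with no $z^{d-1}$ term, \cite[Conjecture~2.6]{AG} asserts that an infinite $C$ forces one of four alternatives. The first is an identity $f^m(\alpha_i)=h(f^n(\alpha_{3-i}))$, where $h\in L[t][z]$ commutes with an iterate of $f$. The second is (ii). The third requires $f-f(0)$ to be additive, and the fourth requires all coefficients to lie in $\Fb$.

\begin{example}\label{ex}
Let $p\ge5$, let $c\in L\setminus\Fb$, and put $u(w)=w+(w^p-w)^3+c(w^p-w)$. Then $u$ is odd and $u(w+1)=u(w)+1$. Define $f\in L[z]$ by $f(w^2)=u(w)^2$. It has degree $d=3p$, it has no $z^{d-1}$ term, and $f'(0)=(1-c)^2\notin\Fb$. Take $\alpha_1=t^2$, $\alpha_2=(t+1)^2$ and $\beta=1/4$, so that
\[
f^n(\alpha_1)=u^n(t)^2,\qquad f^n(\alpha_2)=(u^n(t)+1)^2.
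\]
Thus $C$ contains the backward orbit of $-1/2$ under $u$. This set is infinite, because $-1/2$ is an unramified fixed point and so has a non-periodic preimage.

The last three alternatives clearly fail. A polynomial $h$ as in the first sends the infinitely many preperiodic points of $f$ into $L$, so $h\in L[z]$. But $f^n(\alpha_2)$ is invariant under $t\mapsto-2-t$ while $f^m(\alpha_1)$ is not, and $f^n(\alpha_1)$ is invariant under $t\mapsto-t$ while $f^m(\alpha_2)$ is not. So the first alternative fails too. The orbit of $(\alpha_1,\alpha_2)$ lies on the conic $(Y-X-1)^2=4X$.
\end{example}

\section{Heights}\label{sec:heights}

\subsection{Absolute values}
Let $K\subset L$ be a finitely generated extension of $\Fb$ over which the data are defined. If $K=\Fb$, Theorem~\ref{thm:general} is immediate: a marked point which is not preperiodic under $f$ is then preperiodic exactly at the parameters in $\Fb$, and $C\subset\Fb$. So we assume $K\ne\Fb$. We replace $K$ by a finite extension whenever convenient.

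The prime divisors $v$ of a normal projective model of $K$, weighted by their degrees, give absolute values $|\cdot|_v$ satisfying the product formula. If $C_v\ge1$, with $C_v=1$ for almost all $v$, then $\{x\in K:|x|_v\le C_v\text{ for all }v\}$ has finite dimension over $\Fb$. It equals $\Fb$ when all $C_v=1$.

Let $h$ be the Weil height on $\overline K$, and let $\hh_\l$ be the canonical height of $f_\l$ for $\l\in\overline K$. Each orbit lies in a finitely generated extension of $\mathbb F_p$, in which sets of bounded height are finite. Hence $\hh_\l$ vanishes exactly at the preperiodic points.

\subsection{Green functions}
We work on the Berkovich affine line over $\mathbb C_v$, the completed algebraic closure of $K_v$, and refer to \cite{BR} for its potential theory. Let $R$ be the maximum of the absolute values of the coefficients of $f$, viewed as a function on this line. Then $|z|>R$ implies $|f(z)|=|z|^d$.

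Let $a$ be active and put $x_n=f^n(a)$. For large $n$ we have $\deg x_n=h_ad^n$ with $h_a>0$, and $\lc x_{n+1}=(\lc x_n)^d$. The \emph{Green functions} of $a$ are
\[
G_v=\lim_{n\to\infty}\frac{\log^+|x_n|}{\deg x_n}.
\]
For rational $\ell\ge0$ put $M_{v,\ell}=\{G_v\le\ell\}$, and write $\|P\|_v=\max_{M_{v,0}}|P|$. The following facts are standard consequences of the escape estimate above (compare \cite{BD1}).
\begin{itemize}
\item[(G1)] $G_v$ is continuous and is the Green function of the compact set $M_{v,0}$. Near $\infty$ it equals $\log|t|+\gamma_v$, where $\gamma_v=\log|\lc x_n|_v/\deg x_n$ for large $n$. So $\sum_v\gamma_v=0$. For almost all $v$, $G_v=\log^+|t|$.
\item[(G2)] There are $C_v\ge1$, almost all equal to $1$, with $\|x_n\|_v\le C_v$ for all $n$.
\item[(G3)] Given $v$ and $\ell>0$, for large $n$ we have $\log|x_n|=(\deg x_n)G_v$ on $\{G_v\ge\ell\}$, and $M_{v,\ell}=\{\log|x_n|\le\ell\deg x_n\}$.
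\end{itemize}
Let $\mu_{v,\ell}$ be the equilibrium measure of $M_{v,\ell}$. For $\ell>0$, this set is a finite disjoint union of closed discs. The measure $\mu_{v,\ell}$ is then supported on the finite set $\partial_{v,\ell}$ of their boundary points, and gives each of them positive mass.

For a polynomial $P\ne0$, put $N_{v,\ell}(P)=\sum_{P(\l)=0}\max\{G_v(\l)-\ell,0\}$, with roots counted with multiplicity. The potential of $\mu_{v,\ell}$ is $\max\{G_v,\ell\}-\gamma_v$, which gives Jensen's formula
\begin{equation}\label{J}
\int(\log|P|-\ell\deg P)\,d\mu_{v,\ell}=\log|\lc P|_v-\gamma_v\deg P+N_{v,\ell}(P).
\end{equation}
For $0\ne P\in K[t]$, summing over $v$ yields
\begin{equation}\label{mahler}
\sum_vN_{v,0}(P)\le\sum_v\log\|P\|_v.
\end{equation}
The maximum principle gives the Bernstein--Walsh inequality
\begin{equation}\label{BW}
\log|P|-(\deg P)G_v\le\max_{M_{v,\ell}}\log|P|-\ell\deg P\qquad\text{on }\{G_v\ge\ell\}.
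\end{equation}
Finally, if $\l\in\overline K$ has minimal polynomial $P$, then
\begin{equation}\label{height}
\hh_\l(a(\l))=\frac{h_a}{\deg P}\sum_vN_{v,0}(P)=h_ah(\l)+O(1).
\end{equation}

\begin{lemma}\label{lem:part}
Let $\ell>0$, and let $\phi\in\mathbb C_v(t)$ have all its finite poles in $M_{v,\ell}$. Then the polynomial part $Q$ of $\phi$ satisfies $\|Q\|_v\le\max_{\partial_{v,\ell}}|\phi|$.
\end{lemma}

\begin{proof}
Let $D_i$ be the discs of $M_{v,\ell}$, with boundary points $\zeta_i$. Write $\phi=Q+\sum\phi_i$, where $\phi_i$ vanishes at $\infty$ and has its poles in $D_i$. On a thin annulus around $D_i$, the function $\phi_i$ is the negative part of the Laurent series of $\phi$. So $|\phi_i|(\zeta_i)\le|\phi|(\zeta_i)$. Also $|\phi_i|\le|\phi_i|(\zeta_i)$ outside $D_i$. This bounds $|Q|$ at every boundary point, hence on every disc.
\end{proof}

\subsection{Equality of the Green functions}

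\begin{lemma}\label{lem:equi}
Let $a,b$ be active. If $\hh_\l(a(\l))$ and $\hh_\l(b(\l))$ tend to $0$ along a sequence of distinct $\l\in\overline K$, then $a$ and $b$ have the same Green functions.
\end{lemma}

\begin{proof}
We use \cite[Theorem~7.52]{BR} over the perfect closure of $K$. It states that, for a compact adelic set of capacity $1$ over a product formula field, Galois-stable finite sets with size tending to $\infty$ and height tending to $0$ equidistribute at each place to the equilibrium measure. By (G1) and \eqref{height}, it applies to both $a$ and $b$, with the same unions of Galois orbits. So the equilibrium measures agree, and the two Green functions at $v$ differ by a constant. Both have minimum $0$.
\end{proof}

\begin{lemma}\label{lem:ben}
Let $E$ be a function field in one variable over an algebraically closed field $E_0$, and let $\varphi\in E[z]$ be monic of degree at least $2$. Suppose that $a\in E$ has an infinite orbit of bounded height. Then $\varphi(z+a)-a\in E_0[z]$, and $b-a\in E_0$ for each $b\in E$ whose orbit has bounded height.
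\end{lemma}

\begin{proof}
By \cite[Theorem~A]{Ben1}, a non-preperiodic point of canonical height $0$ exists only if $\iota^{-1}\circ\varphi\circ\iota\in E_0[z]$ for some affine $\iota\in E[z]$. As $\varphi$ is monic, $\lc\iota\in E_0$. The points whose orbits have bounded height are those of $\iota(E_0)$.
\end{proof}

\begin{proposition}\label{prop:green}
Under the hypotheses of Theorem~\ref{thm:general}, the points $\alpha_1,\alpha_2$ are active and have the same Green functions.
\end{proposition}

\begin{proof}
Since (ii) fails, each equation $f^m(\alpha_i)=\beta$ has finitely many roots. Hence $C\subset\overline K$, neither $\alpha_i$ is preperiodic under $f$, and the exponents $m,n$ tend to infinity along $C$. If $\alpha_1$ is active, then \eqref{height} gives, for $\l\in C$,
\[
d^m\hh_\l(\alpha_1(\l))=\hh_\l(\beta(\l))\ll h(\l)+1\ll\hh_\l(\alpha_1(\l))+1.
\]
So $\hh_\l(\alpha_1(\l))\to0$ and $\hh_\l(\beta(\l))$ is bounded on $C$. The same holds for $\alpha_2$.

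Suppose that $\alpha_1$, say, is not active. By Lemma~\ref{lem:ben} for $L(t)/L$, after conjugating by a translation we have $\alpha_1=0$ and $f\in K[z]$. If $\alpha_2\in K$, any collision gives (i). Otherwise $\alpha_2$ is active, although $\hh_\l(\beta(\l))=d^m\hh_f(0)$ is unbounded on $C$. Both are impossible, so both points are active and Lemma~\ref{lem:equi} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}(a)}\label{sec:a}

In this section and the next, $a$ and $b$ are active points with the same Green functions, and $x_n=f^n(a)$, $y_n=f^n(b)$.

\begin{proposition}\label{prop:det}
Suppose that $a(\l_0)=b(\l_0)$ for some $\l_0\in\overline K$, and that this point is not preperiodic under $f_{\l_0}$. Then the orbit of $(a,b)$ lies on a curve.
\end{proposition}

\begin{proof}
Let $N=d^l$ and $J=N(N+1)/2$. For $i<N$ with base $d$ expansion $\sum i_kd^k$, put $p_i(X)=\prod_kf^k(X)^{i_k}$. This is monic of degree $i$. The polynomials in $K[t][X,Y]$ of total degree less than $N$ have the two bases
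\[
\{X^i(Y-X)^{i'}\}_{i+i'<N}\qquad\text{and}\qquad\{p_i(X)p_{i'}(Y)\}_{i+i'<N},
\]
each unitriangular with respect to the monomials in a suitable order. Evaluating them at any $J$ points $(x_n,y_n)$ of the orbit therefore gives, up to sign, the same determinant $\Delta\in K[t]$.

Every $y_n-x_n$ vanishes at $\l_0$. So the first basis shows that $\Delta$ vanishes at $\l_0$ and its conjugates to order at least $\sum i'=(N^3-N)/6$. In the second basis, each entry is a product of at most $2dl$ of the polynomials $x_m,y_m$. So (G2) gives $\sum_v\log\|\Delta\|_v=O(lN^2)$, uniformly in the chosen points.

By \eqref{height}, some $G_v$ takes a value $\varepsilon>0$ at a conjugate of $\l_0$. If $\Delta\ne0$, then \eqref{mahler} gives $\varepsilon(N^3-N)/6=O(lN^2)$, which is false for large $l$. For such $l$ all these determinants vanish. Hence some nonzero polynomial of degree less than $N$ vanishes on the orbit.
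\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $C'$ be the set of $\l\in C$ for which $\beta(\l)$ is not preperiodic, and suppose it is nonempty. For $\l\in C'$ with exponents $m,n$, Proposition~\ref{prop:green} and \eqref{height} give $d^mh_{\alpha_1}=d^nh_{\alpha_2}$. So $m-n$ does not depend on $\l$.

Fix $\l_0\in C'$, with exponents $m_0,n_0$, and put $a=f^{m_0}(\alpha_1)$, $b=f^{n_0}(\alpha_2)$. By Proposition~\ref{prop:det}, some nonzero $P\in K[t][X,Y]$ vanishes at all $(x_n,y_n)$. Since (i) fails, $x_n\ne y_n$. So we may remove all factors $X-Y$ and assume $P(X,X)\ne0$. For each $\l\in C'$ we have $x_n(\l)=y_n(\l)$ for all large $n$, and these points are distinct. Thus $P(X,X)$ specializes to the zero polynomial at $\l$. This happens for only finitely many $\l$, so $C'$ is finite.

Suppose now that $\beta$ is not preperiodic under $f$. Then it is active, since otherwise Lemma~\ref{lem:ben} would show that $\beta(\l)$ is never preperiodic. By Lemma~\ref{lem:equi} applied to $C\setminus C'$, it has the same Green functions as $\alpha_1$ and $\alpha_2$. The last assertion of (a) now follows from \eqref{height}, as an active point can only be preperiodic at parameters in $\overline K$.
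\end{proof}

\section{Proof of Theorem~\ref{thm:general}(b)}\label{sec:b}

\subsection{A dichotomy}
We treat two situations together; the second is needed for Theorem~\ref{thm:g}.
\begin{itemize}
\item[(I)] $d$ is not a power of $p$.
\item[(II)] $f=g(z)+t$, where $g(0)=0$ and $g$ is not additive, and $a,b\in K$.
\end{itemize}
In (II) we write
\begin{equation}\label{theta}
g(X+Z)-g(X)=\sum_{i=1}^dg_i(X)Z^i,\qquad\theta=\max_{1\le i<d}\frac{\deg g_i}{d-i},
\end{equation}
with $\deg0=-\infty$. As $g$ is not additive, $0<\theta\le1$.

\begin{proposition}\label{prop:key}
In either situation, at least one of the following holds.
\begin{itemize}
\item[(1)] After a finite extension of $K$, there is a nonconstant $T\in K[t]$ with $\|T\|_v\le1$ for all $v$.
\item[(2)] The orbit of $(a,b)$ lies on a curve. In situation \textup{(II)}, moreover, $\limsup_n\deg(y_n-x_n)/\deg x_n<\theta$.
\end{itemize}
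\end{proposition}

We choose $r,s\in\N$, $\kappa\in\{0,1\}$ and coordinates $(X,Z)$ on the $(X,Y)$-plane.

In (I), take $Z=Y$ and $\kappa=1$. The two expressions for $\gamma_v$ in (G1) show that, for large $n$, the element $(\lc y_n)^{\deg x_n}/(\lc x_n)^{\deg y_n}$ is a unit at every $v$. It is therefore a root of unity. So we can choose $r,s$ such that $y_n^s$ and $x_n^r$ have the same leading term for one large $n$, and hence for all larger $n$.

In (II), take $Z=Y-X$ and $\kappa=0$, and write $\theta=r/s$ in lowest terms.

In these coordinates the orbit is $(x_n,z_n)$, and $f\times f$ becomes $\Phi(X,Z)=(f(X),\psi(X,Z))$. Give $X$ weight $s$ and $Z$ weight $r$. Then $\psi$ has weighted degree $dr$; let $\psi_0$ be its top form. Put
\[
B=Z^s-\kappa X^r,\qquad\rho=B/X^r,\qquad B_n=B(x_n,z_n),\qquad\rho_n=B_n/x_n^r.
\]

\begin{lemma}\label{lem:H}
We have $\psi_0^s/X^{dr}-\kappa=H(\rho)$ for a monic $H\in K[\rho]$ of degree $d$. Moreover, there is a power $j$ of $p$, with $1\le j<d$, such that $H\in K[\rho^j]$ and the lowest term of $H$ is $c\rho^j$ with $c\ne0$.
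\end{lemma}

\begin{proof}
If $d$ is not a power of $p$, then in both situations $H=(1+\rho)^d-1$ (in (II) we have $\theta=1$), and $j$ is the $p$-part of $d$.

Let $d$ be a power of $p$, and let $I$ be the set of $i\le d$ with $\deg g_i=\theta(d-i)$. For $i\in I\setminus\{d\}$, the number $e=i+\deg g_i$ is an exponent of $g$ with $p\nmid\binom ei$. Thus $e<d$ and $i\ge q$, where $q$ is the $p$-part of $e$. Now $\deg g_q\ge e-q$, and $(e-i)/(d-i)$ is strictly decreasing in $i$. So maximality forces $i=q$. Also $1-\theta=(d-e)/(d-q)$ is a $p$-adic unit, so $p\nmid s$.

The elements of $I$ are therefore powers of $p$, and they are congruent modulo $s$. The formula $H(w^s)=(\sum_{i\in I}\lc(g_i)w^i)^s$ defines the required polynomial, with $j=\min I$.
\end{proof}

The numerator of
\[
\rho\circ\Phi-H(\rho)=\frac{\psi^sX^{dr}-\psi_0^sf(X)^r}{f(X)^rX^{dr}}
\]
has weighted degree less than $2drs$, and degree at most $ds$ in $Z$. So wherever $|x_n|>R$,
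\begin{equation}\label{err}
|\rho_{n+1}-H(\rho_n)|\le R^{r+s}\max\{1,|\rho_n|\}^d\,|x_n|^{-1/s}.
\end{equation}
This holds on each Berkovich line, and also for the absolute value $|\cdot|_\infty=\exp(\deg)$ of $K(t)$.

Let $\nu_n=\ord_{t=\infty}\rho_n$. Then $\nu_n\ge1$ for large $n$. In (I) this holds by the choice of $r,s$. In (II), $z_1$ is constant, and \eqref{theta} gives $\deg z_n<\theta\deg x_n$ for $n\ge1$ by induction. So there are $\eta>0$ and a large $n_0$ such that
\begin{equation}\label{errinf}
\nu_n\ge1\quad\text{and}\quad\ord_\infty(\rho_{n+1}-H(\rho_n))\ge\eta d^n\qquad(n\ge n_0).
\end{equation}
The proof of Proposition~\ref{prop:key} now splits into two cases.

\subsection{Fast vanishing gives a relation}
Suppose that $2j\nu_n\ge\eta d^n$ for all $n\ge n_0$. In (II) we have $\nu_n=r\deg x_n-s\deg z_n$, which gives the inequality in (2).

Choose $\pi_n,w_n\in\overline{K(t)}$ with $x_n=\pi_n^{-s}$ and $z_n=w_n\pi_n^{-r}$. For an extension of $|\cdot|_\infty$, both $\pi_n$ and $w_n^s-\kappa=\rho_n$ tend to $0$. For $i\in\N$ define
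\[
b_i(\pi,w)=\pi^{rsd^i}B\big(\Phi^i(\pi^{-s},w\pi^{-r})\big)\in K(t)[\pi,w].
\]
Then $b_i(0,w)=H^i(w^s-\kappa)$, and
\[
|b_i(\pi_n,w_n)|_\infty=|\rho_{n+i}|_\infty\le|\pi_n|_\infty^{\eta'd^i}\qquad(n\ge n_0),
\]
where $\eta'>0$ does not depend on $n$ or $i$. Put $D=\lfloor\eta'd^i\rfloor$.

Let $\mathcal O$ be obtained from $K(t)[\pi,w]$ by inverting every $U$ for which $U(0,w)$ is coprime to $w^s-\kappa$. Since $H^i$ vanishes to order $j^i$ at $0$, the quotient $\mathcal O/(\pi,b_i)$ has dimension $sj^i$ over $K(t)$. So $\mathcal O/(\pi^D,b_i)$ has dimension at most $Dsj^i$, which is $o(D^2)$ because $j<d$. On the other hand, there are $\gg D^2$ monomials in $X,Z$ of weight less than $D$.

Fix $i$ large. There is then a nonzero $P\in K[t][X,Z]$ of weighted degree less than $D$ with
\[
U\,\pi^{D-1}P(\pi^{-s},w\pi^{-r})=A_1\pi^D+A_2b_i,
\]
where $U$ is as above and $A_1,A_2\in K(t)[\pi,w]$. At $(\pi_n,w_n)$, for large $n$, the values of $A_1,A_2$ are bounded and those of $U$ are bounded away from $0$. Hence $|P(x_n,z_n)|_\infty\ll|\pi_n|_\infty\to0$. Since $P(x_n,z_n)\in K[t]$, it vanishes for large $n$. This proves (2).

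\subsection{Slow vanishing gives a polynomial of norm at most one}
Suppose instead that $2j\nu_m<\eta d^m$ for some $m\ge n_0$. By \eqref{errinf} and induction, for all $n\ge m$ we have $2j\nu_n<\eta d^n$, and $\rho_{n+1}$ has the same leading term at $\infty$ as $c\rho_n^j$. In particular $\nu_{n+1}=j\nu_n$, and $1/\rho_{n+1}-1/H(\rho_n)$ vanishes at $\infty$.

By Lemma~\ref{lem:H}, $1/H(\rho)=c^{-1}\rho^{-j}+c'+O(\rho)$ with $c'\in K$. Taking polynomial parts commutes with Frobenius. So the polynomial part $T_n$ of $1/\rho_n$, which has degree $\nu_n$, satisfies
\begin{equation}\label{Trec}
T_{n+1}=c^{-1}T_n^j+c'\qquad(n\ge m).
\end{equation}

\begin{lemma}\label{lem:T}
For every $v$ we have $\limsup_n\nu_n^{-1}\log\|T_n\|_v\le0$.
\end{lemma}

\begin{proof}
Let $S$ be a finite set of places outside which $f,a,b$ have integral coefficients and $c$, $\lc x_m$, $\lc B_m$ are units. For $v\notin S$ and $n\ge m$, the elements $\lc x_n$ and $\lc B_n$ are units. So $\gamma_v=0$, the set $M_{v,0}$ is the unit disc, and $\|T_n\|_v\le1$.

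For $v\in S$, put $u_n=\log|\rho_n|+\nu_nG_v$. Let $\ell>0$. By (G2), (G3) and \eqref{BW}, for large $n$,
\begin{equation}\label{ubound}
u_n=\log|B_n|-(\deg B_n)G_v\le C_0\qquad\text{on }\{G_v\ge\ell\},
\end{equation}
with $C_0$ independent of $n,v,\ell$. By \eqref{J} and the product formula,
\begin{equation}\label{sum}
\sum_{v\in S}\int u_n\,d\mu_{v,\ell}=\sum_{v\in S}N_{v,\ell}(B_n)=:N_n(\ell)\ge0.
\end{equation}
So for fixed $\ell$, the numbers $N_n(\ell)$ and the values of $u_n$ on the finite sets $\partial_{v,\ell}$ are bounded. We claim that, for large $n$,
\begin{equation}\label{claim}
N_n(\ell)=0\qquad\text{and}\qquad u_n\ge-\nu_n\ell\ \text{ on }\partial_{v,\ell}\quad(v\in S).
\end{equation}
Granting this, Lemma~\ref{lem:part} applies to $1/\rho_n$ and gives $\log\|T_n\|_v\le2\nu_n\ell$. As $\ell$ is arbitrary, the lemma follows.

\emph{The case $j>1$.} Here $\nu_n\to\infty$, which gives the second half of \eqref{claim}. On $\partial_{v,\ell}$ we have $\log|\rho_n|=-\nu_n\ell+O(1)$ and $\log|x_n|=\ell h_ad^n$. Since $\nu_n=o(d^n)$, \eqref{err} gives $|\rho_{n+1}|=|c|_v|\rho_n|^j$ there for large $n$. Thus $u_{n+1}=ju_n+\log|c|_v$, and \eqref{sum} yields $N_{n+1}(\ell)=jN_n(\ell)$. Being bounded, $N_n(\ell)$ is zero for large $n$.

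\emph{The case $j=1$.} Here $\nu_n=\nu$ is constant. We first show that $\limsup|\rho_n|\le1$ on $\partial_{v,\ell}$. Otherwise there is $A>1$ with $|\rho_n|>A$ at some point of $\partial_{v,\ell}$ for infinitely many $n$. We may assume that $A$ is not the absolute value of a root of any iterate of $H$.

Since $\rho_n(\infty)=0$, the path from that point to $\infty$ contains a point $\zeta_n$ with $|\rho_n|(\zeta_n)=A$. By \eqref{ubound}, $\zeta_n$ lies in the compact set $\{\ell\le G_v\le C_0\}$. On this set, \eqref{err} shows that $\rho_{n+i}-H^i(\rho_n)\to0$ uniformly as $n\to\infty$, for each fixed $i$. But $H^i$ is monic, so $|H^i(\rho_n)|(\zeta_n)\ge A^{d^i}$ by the choice of $A$. For large $i$ this contradicts \eqref{ubound}.

Thus, for any $\ell'>0$ and large $n$, we have $u_n\le2\nu\ell'$ on $\partial_{v,\ell'}$, and by \eqref{BW} on all of $\{G_v\ge\ell'\}$. Letting $\ell'\to0$ gives $\limsup u_n\le0$ on $\partial_{v,\ell}$. Now \eqref{sum} shows that $u_n\to0$ on $\partial_{v,\ell}$ and that $N_n(\ell)\to0$, for every $\ell>0$. A root of $B_n$ with $G_v>\ell$ would contribute more than $\ell/2$ to $N_n(\ell/2)$, so there is none for large $n$. This proves \eqref{claim}.
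\end{proof}

Enlarge $K$ to contain a root $\l_1$ of $x_{m+1}-x_m$. Then $\l_1\in M_{v,0}$ for all $v$. So Lemma~\ref{lem:T} also holds for $T_n^\circ=T_n-T_n(\l_1)$, and \eqref{Trec} becomes $T_{n+1}^\circ=c^{-1}(T_n^\circ)^j$.

If $j>1$, enlarge $K$ again and put $T=c^{-1/(j-1)}T_m^\circ$. Then $T^{j^{n-m}}=c^{-1/(j-1)}T_n^\circ$, so $\|T\|_v\le1$ for all $v$. If $j=1$, put $T=T_m^\circ$, so that $T_n^\circ=c^{m-n}T$. Lemma~\ref{lem:T} forces $|c|_v\ge1$ for all $v$. By the product formula all $|c|_v=1$, and again $\|T\|_v\le1$. This gives (1) and completes the proof of Proposition~\ref{prop:key}.\qed

\subsection{Descent}

\begin{lemma}\label{lem:descent}
Under the hypotheses of Theorem~\ref{thm:general}, suppose that alternative \textup{(1)} holds for the Green functions of $\alpha_1$. Then the data descend to $\Fb$.
\end{lemma}

\begin{proof}
By \eqref{mahler}, all roots of $T$ lie in $M_{v,0}$ for each $v$. By \eqref{BW}, $\log|T|\le(\deg T)G_v$. Sum \eqref{J} for $P=T$ over all places, using a level $\ell>0$ at one place $v$ and level $0$ at the others. The total is $0$ and each integrand is at most $0$. So $\log|T|=\ell\deg T>0$ on $\partial_{v,\ell}$.

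Apply Lemma~\ref{lem:part} to $P/T$ and let $\ell\to0$. We find that the quotient of any polynomial $P$ by $T$ has norm at most $\|P\|_v$, and then so does the remainder. Hence in the expansion $P=\sum P_iT^i$ with $\deg P_i<\deg T$, we have $\|P_i\|_v\le\|P\|_v$.

Let $P$ run through the orbits of $\alpha_1,\alpha_2,\beta$. By Section~\ref{sec:a}, each of these points is either preperiodic or has the Green functions $G_v$, so the bounds (G2) hold. On polynomials of bounded degree, $\|\cdot\|_v$ is equivalent to the Gauss norm, and equal to it for almost all $v$. So all coefficients of all the $P_i$ lie in a finite-dimensional $\Fb$-space. The three orbits therefore lie in a finite-dimensional $\Fb(T)$-subspace of $K(t)$.

Let $y$ be $\alpha_2-\alpha_1$, or $\beta-\alpha_1$, or a coefficient of $f(z+\alpha_1)-\alpha_1$. Suppose $y$ is transcendental over $\Fb(T)$. Complete it to a transcendence basis $\{y\}\sqcup\mathcal Y$ of $K(t)$ over $\Fb(T)$, and put $E_0=\overline{\Fb(T,\mathcal Y)}$. The three orbits have bounded height in the function field $E_0K(t)$ over $E_0$. Lemma~\ref{lem:ben} gives $y\in E_0$, a contradiction.

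So $T$ and these elements $y$ generate an $\Fb$-algebra of dimension one. Its normalization $\mathcal A$ lies in $K[t]$, which gives a nonconstant morphism $\A^1_L\to(\operatorname{Spec}\mathcal A)_L$. Hence $\operatorname{Spec}\mathcal A$ has genus $0$ and one point at infinity. That is, $\mathcal A=\Fb[T']$ for some $T'\in K[t]$, and the data descend.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Suppose that the data do not descend. By Proposition~\ref{prop:key} and Lemma~\ref{lem:descent}, the orbit of $(\alpha_1,\alpha_2)$ lies on a curve. The same holds for $(\alpha_1,\beta)$, trivially so if $\beta$ is preperiodic. The points $f^n(\alpha_1)$ are distinct. So on each positive-dimensional component of the closure of the orbit of the triple, the first coordinate is nonconstant and the other two are algebraic over it. Each such component is a curve.
\end{proof}

\section{Proof of Theorem~\ref{thm:g}}\label{sec:g}

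\subsection{Producing parameters}
The next lemma and its proof are those of \cite[Theorem~4.3]{LN2}, adapted to our setting.

\begin{lemma}\label{lem:many}
Let $f$ be any family, let $a$ be active, and let $\beta$ be a marked point which is not periodic under $f$. For any $k,N\in\N$, there are infinitely many $\l$ such that $f_\l^m(a(\l))=\beta(\l)$ for some positive $m\equiv k\pmod N$.
\end{lemma}

\begin{proof}
Suppose there are only $s$ such parameters. Let $D$ bound the degrees of the nonzero polynomials $f^i(\beta)-\beta$ for $1\le i\le sN$. For large $m\equiv k$, each of the $s+1$ polynomials $f^{m+iN}(a)-\beta$, $0\le i\le s$, has a root of multiplicity greater than $D$. Two of these roots coincide. But a common divisor of two of the polynomials divides some $f^i(\beta)-\beta$ with $1\le i\le sN$, a contradiction.
\end{proof}

All but finitely many of these parameters have $m$ larger than any given bound. Hence, for active marked points, each of (i) and (ii) makes $C$ infinite. Together with Theorem~\ref{thm:general}(a), this proves Corollary~\ref{cor}. It also shows that (A) is sufficient in Theorem~\ref{thm:g}.

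\subsection{Invariant curves}
For the rest of this section $f=g(z)+t$. We have
\begin{equation}\label{trans}
f^n(z+\delta)=f^n(z)+g^n(\delta)\qquad(\delta\in V_g).
\end{equation}

\begin{proposition}\label{prop:curve}
In situation \textup{(II)}, alternative \textup{(2)} of Proposition~\ref{prop:key} implies that $f^n(b)=f^n(a+\delta)$ for some $\delta\in V_g$ and $n\in\N$.
\end{proposition}

\begin{proof}
We keep the coordinates $(X,Z)$, so that $\psi=g(X+Z)-g(X)$. We may assume that no $z_n$ is zero. Let $F=L(t)$, with the absolute value $|\cdot|_\infty$. Let $W_i$ be the irreducible curves over $F$ in the closure of the orbit $(x_n,z_n)$. The finite map $\Phi$ sends each $W_i$ onto some $W_{i'}$. On each $W_i$, the function $X$ is nonconstant and $Z$ is nonzero.

\emph{Step 1: $W_i$ has one place at infinity.} This is Runge's argument. Given two such places, choose nonconstant functions $\phi_1,\phi_2$ on $W_i$ whose only pole is the first place and the second place, respectively. After scaling they are integral over $L[t][X,Z]$. So their values at all but finitely many points of the orbit on $W_i$ lie in $L[t]$. As they have no common pole, $1/\phi_1$ and $1/\phi_2$ generate the unit ideal of $F[1/\phi_1,1/\phi_2]$. So at each of these points one of the two values has bounded degree. Since $X$ is algebraic over both $F(\phi_1)$ and $F(\phi_2)$, this bounds $\deg x_n$, a contradiction.

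Hence $W_i$ has an equation $Q_i(X,Z)=0$ which is monic in $Z$, of degree $e_i$ say, and whose Newton polygon at $X=\infty$ has the single slope
\[
\theta_i=\deg_XQ_i(X,0)/e_i\ge0.
\]
At the points of the orbit on $W_i$ we get $\deg z_n=\theta_i\deg x_n+O(1)$. So $\theta_i<\theta$ by (2).

\emph{Step 2: the size of $Z$ on $W_i$.} For $\tau>0$, let $|\cdot|_\tau$ be an extension to $\overline{F(X)}$ of the Gauss norm with $\log|X|_\tau=\tau$. Let $\Sigma_i(\tau)$ be the multiset of the numbers $\tau^{-1}\log|\zeta|_\tau$, where $\zeta$ runs through the roots of $Q_i(X,\cdot)$. By the theory of Newton polygons it varies continuously with $\tau$, and its members tend to $\theta_i$ as $\tau\to\infty$.

Consider the function (compare \cite[Lemma~2.6]{LN2})
\[
\Theta(\sigma)=\frac1d\max_{1\le l\le d}(\deg g_l+l\sigma),
\]
and let $\mathcal B$ be the finite set of $\sigma$ at which the maximum is attained more than once. The function $\Theta$ is continuous and strictly increasing. It fixes each $\sigma\ge\theta$, and $\sigma<\Theta(\sigma)<\theta$ for $\sigma<\theta$. If a root $\zeta$ has $\log|\zeta|_\tau=\sigma\tau$, then
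\begin{equation}\label{cancel}
\log|\psi(X,\zeta)|_\tau\le d\tau\,\Theta(\sigma),\qquad\text{with equality if }\sigma\notin\mathcal B.
\end{equation}

Let $\tau\ge1/d$. Then $|P(f(X))|_\tau=|P|_{d\tau}$ for all $P\in F[X]$. Since $\psi(X,\zeta)$ is a root of $Q_{i'}(f(X),\cdot)$, we get
\begin{equation}\label{push}
(d\tau)^{-1}\log|\psi(X,\zeta)|_\tau\in\Sigma_{i'}(d\tau).
\end{equation}
Let $\sigma\in\Sigma_i(\tau)$. If no $\Theta^n(\sigma)$, $n\ge0$, lay in $\mathcal B$, then \eqref{cancel} and \eqref{push} would give $\Theta^n(\sigma)\in\bigcup_l\Sigma_l(d^n\tau)$ for all $n$. This is impossible, since $\Theta^n(\sigma)\to\max\{\sigma,\theta\}$ and all $\theta_l<\theta$. So $\sigma$ lies in the countable set $\bigcup_n\Theta^{-n}(\mathcal B)$. By continuity, all members of $\Sigma_i(\tau)$ equal $\theta_i$ for $\tau\ge1/d$.

\emph{Step 3: all $\theta_i$ vanish.} Choose $i$ with $\theta_i$ maximal, and suppose $\theta_i>0$. Since $\theta_{i'}\le\theta_i<\Theta(\theta_i)$, Step~2 and \eqref{push} show that \eqref{cancel} is strict for every root at $\tau=1/d$. The multiset of the numbers $|\psi(X,\zeta)|_\tau$ is also continuous in $\tau$, so \eqref{cancel} remains strict for $\tau$ slightly less than $1/d$. For such $\tau$ the members of $\Sigma_i(\tau)$ lie in $\mathcal B$, and so by continuity they still equal $\theta_i$.

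Thus $\log|Q_i(X,0)|_\tau=e_i\theta_i\tau$ is nonconstant on an interval below $1/d$. So $Q_i(X,0)$ has a root $\xi\in\overline F$ with $\log|\xi|_\infty<1/d$. Then $\log|f^n(\xi)|_\infty=d^{n-1}$ for $n\ge1$. Hence the points $\Phi^n(\xi,0)=(f^n(\xi),0)$ are distinct. They all lie on $\bigcup W_l$, which meets the line $Z=0$ in a finite set. This is a contradiction.

So each $Q_i$ lies in $F[Z]$. As $W_i$ is irreducible and has $F$-points, it is a line $Z=\delta_i$, and $g(X+\delta_i)-g(X)=\delta_{i'}$. Since $g$ is not additive, this identity makes $\delta_i$ algebraic over $L$. Hence $\delta_i\in L$ and $\delta_{i'}=g(\delta_i)$. Therefore $z_n\in V_g$ for large $n$. Choose $\delta\in V_g$ with $g^n(\delta)=z_n$ and apply \eqref{trans}.
\end{proof}

\subsection{The direct implication}
Suppose that $C$ is infinite and that (A) fails. Since $\deg f^n(a)=d^{n-1}$ for $a\in L$, neither (i) nor (ii) holds. We claim that there are $n\in\N$ and $\delta_1,\delta_2\in V_g$ with
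\begin{equation}\label{delta}
f^n(\alpha_i)=f^n(\beta+\delta_i)\qquad(i=1,2).
\end{equation}

If $g$ is additive, then $f_\l^n(\alpha_i)-f_\l^n(\beta)=g^n(\alpha_i-\beta)$. By Theorem~\ref{thm:general}(a), this takes finitely many values. So it lies in $V_g$ for large $n$, and \eqref{delta} follows.

If $g$ is not additive, the data do not descend, because $\Fb[T]\cap L=\Fb$ for nonconstant $T$. The three points have the same Green functions by Section~\ref{sec:a}. So \eqref{delta} follows from Propositions~\ref{prop:key} and~\ref{prop:curve} and Lemma~\ref{lem:descent}, with $(a,b)=(\beta,\alpha_i)$.

Let $V\subset V_g$ be a finite $g$-stable subgroup containing $\delta_1$ and $\delta_2$. Choose $\l\in C$ with both exponents at least $n$. Then both points $\beta+\delta_i$ reach $\beta$ under $f_\l$. By \eqref{trans}, $f_\l$ acts on $L/V$, and the class of $\beta$ is periodic. Let $k$ be its exact period, and write $f_\l^k(\beta)=\beta+\gamma$ with $\gamma\in V$. Then $f_\l^k$ permutes $\beta+V$ by
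\begin{equation}\label{perm}
\beta+\delta\longmapsto\beta+g^k(\delta)+\gamma.
\end{equation}
Both exponents are multiples of $k$, so $\beta+\delta_i$ lies in the cycle of $\beta$ under \eqref{perm}. Hence $\delta_i=\sum_{l<s_i}g^{kl}(\gamma)$ for some $s_i\in\N$. This is (B).

\subsection{The converse implication}
We have already dealt with (A). Assume (B), and let $\delta_1,\delta_2$ be the two sums in it. Let $V\subset V_g$ be a finite $g$-stable subgroup containing $\gamma$, and let $N$ be the order of $g$ on $V$. By Lemma~\ref{lem:many}, there are infinitely many $\l$ with $f_\l^m(\beta)=\beta+\gamma$ for some $m\equiv k\pmod N$. For each of them, $f_\l^m$ acts on $\beta+V$ by \eqref{perm}, and $\beta+\delta_i$ lies in the cycle of $\beta$. So arbitrarily high iterates of $f_\l$ send $\beta+\delta_i$, and hence $\alpha_i$, to $\beta$. Thus $\l\in C$, and Theorem~\ref{thm:g} is proved.\qed

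\section{The case of points in a finite field}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Call $\l\in\Fb$ \emph{good} if $e$ does not divide $k=[\Fq(\l):\Fq]$. For good $\l$ we have $\gcd(d,q^k-1)=1$. As observed in \cite[Section~9.2]{AG}, $f_\l$ then permutes $\Fq(\l)$, so $\beta$ is periodic. Since $f_\l(\alpha_1)=f_\l(\beta)$, the orbit of $\alpha_1$ reaches $\beta$. If $\alpha_2^d=\beta^d$, it follows that every good $\l$ lies in $C$.

Suppose that $\alpha_2^d\ne\beta^d$ and that $C$ contains only finitely many good parameters. Let $n\in\N$ be a common multiple of the periods of $\beta$ at these parameters. For each of them, $f_\l(\alpha_2)$ and $f_\l(\beta)$ are distinct elements of $\Fq(\l)$, so $f_\l^n(\alpha_2)\ne f_\l^n(\beta)=\beta$. But $f^n(\alpha_2)-\beta\in\Fq[t]$ has degree $d^{n-1}$, which is prime to $e$. So it has an irreducible factor of degree prime to $e$. A root of this factor is a new good element of $C$, a contradiction.
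\end{proof}

\end{document}
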